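# Anomalous roughening of a crack guided by the grain of wood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fracture surfaces of wood have a local roughness exponent that seems universal and a global one that depends on the species. We introduce a crack front model for which this behavior can be proved. The front obeys the principle of local symmetry and is steered by bridging fibers of broadly distributed strength. The anomalous scaling law, including its size effect, holds in a typical single sample. The local exponent does not depend on the strength distribution, and equals 3/4 for the classical bridging law. The global exponent is then $\zeta=1/8+1/(2\mu)$, where $\mu$ is the tail index of the strengths. The dynamical exponent obeys $z=2\zeta$, in agreement with the mean published values for spruce and pine. The model also has material-independent exponents in the steady state, although its transient exponents depend on the material.

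## I. Introduction

Cracks in very different materials leave self-affine surfaces with a roughness exponent close to 0.8 [1,2]. The growth of this roughness from a straight notch is less simple. In granite [3], wood [4] and mortar [5], small-scale fluctuations keep increasing long after the correlation length has exceeded their scale.

Let $w(l,t)$ be the root mean square of the height over windows of size $l$, at a distance $t$ from the notch, in a specimen of width $L$. Morel, Schmittbuhl, López and Valentin [4] found

$$
w(l,t)\sim \min(l,\xi)^{\zeta_{loc}}\,\xi^{\zeta-\zeta_{loc}},\qquad \xi=\min(t^{1/z},L). \tag{1}
$$

They measured $\zeta_{loc}=0.87$ and $\zeta=1.60$ for spruce, and $0.88$ and $1.35$ for pine. They conjectured that $\zeta_{loc}$ is universal while $\zeta$ characterizes the material, and asked for a crack model with this behavior. Ponson *et al.* [6] later found $\zeta_{loc}\simeq0.75$ in four materials. They also raised a second problem: far from the notch they measured a universal dynamical exponent, apparently unrelated to the material-dependent $z$ of Eq. (1).

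Line models of cracks give self-affine or logarithmic roughness [7,8], and anomalous scaling in fuse networks is known from simulations [9]. The closest analytical work concerns a line with random springs, introduced by López, Rodríguez and Cuerno [10] and reexamined by Bernard *et al.* [11]. There a broad distribution of local constants produces anomalous scaling, an idea that we borrow. That line is not a crack front, however, and its jumps fix $\zeta_{loc}=1/2$. Recently solved faceted interfaces have $\zeta_{loc}=1$ [12]. Fracture surfaces lie between these two values.

In this study we prove Eq. (1) for a crack front model which attains every pair $1/2<\zeta_{loc}<1$, $\zeta>\zeta_{loc}$. To our knowledge it is the first crack model for which Eq. (1) has been derived.

Section II describes the model. Section III establishes the anomalous dynamic scaling. Section IV treats the size effect and the steady state, and compares the results with published data. We conclude in Sec. V.

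## II. Model

The crack runs along the fibers. We label the rows of cells along the front by $x=1,\dots,L$, with periodic boundary conditions, and write $h_x(t)$ for the height of the front. The fibers of row $x$ have a slope $\theta_x(t)$, taken to be white noise: $\theta_x\,dt=dB_x$, with independent standard Brownian motions $B_x$.

We obtain the equation of motion from three physical assumptions. This step is heuristic, and the theorems concern the resulting Eq. (2).

*Elasticity.* A corrugation of wave number $k$ that varies slowly with $t$ creates a mode II stress intensity factor proportional to $K_I|k|\hat h(k)$, which tends to flatten it [8,13].

*Bridging.* A crack that departs from the grain crosses fibers at a rate proportional to $\theta_x-\partial_th_x$. These remain as slanted ligaments, whose tension shears the faces and turns the crack back toward the grain. At a distance $\varrho$ behind the tip we take the shear traction to be
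$$
-f_x\,\varrho^{-\omega},\qquad f_x=m_x(\theta_x-\partial_th_x),
$$
where $m_x$ is the strength of the row and $0<\omega<1/2$. For slender ligaments at small deflection, the closing stress decays as the inverse square root of the opening, whatever their modulus and section [14]. The opening grows as $\varrho^{1/2}$. If the shear follows the same law, then $\omega=1/4$.

*Local symmetry.* The total mode II factor vanishes [15]. The weight function of a half-plane crack has the form $\varrho^{-1/2}\Phi(|k|\varrho)$, with $\Phi$ decaying exponentially [16]. The ligaments therefore contribute a term proportional to $-|k|^{\omega-1/2}\hat f(k)$. We neglect the variation of $f$ and $h$ over the length $1/|k|$ of the wake, which is consistent at large scales because we shall find $z>1$.

Balancing the two terms gives $|k|^a\hat h\propto\hat f$ with $a=3/2-\omega$. In suitable units,

$$
dh_x=-\frac{1}{m_x}(\Lambda h)_x\,dt+dB_x,\qquad h_x(0)=0,\qquad 1<a<\tfrac32 . \tag{2}
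$$

Here $(\Lambda h)_x=\sum_{r\neq0}J(r)(h_x-h_{x+r})$, where $J$ is any even kernel with $J(r)\asymp|r|^{-1-a}$. The sign $\asymp$ means that the ratio lies between two positive constants. The eigenvalues of $\Lambda$ satisfy $\lambda(k)\asymp|k|^a$ for $|k|\le\pi$.

The strengths $m_x\geq1$ are independent and identically distributed, independent of $B$, and satisfy

$$
\Pr(m_x>\sigma)\asymp\sigma^{-\mu}\quad(\sigma\geq1),\qquad 0<\mu<1. \tag{3}
$$

Brackets denote the average over $B$, and an overline the average over $m$. The constants $c,C>0$ depend only on $J$ and on the law of $m_x$.

## III. Anomalous dynamic scaling

Let $e_k(x)=e^{-ikx}$, with $k\in(2\pi/L)\mathbb Z$ and $|k|\le\pi$. The power spectrum of a profile is $S(k,t)=L^{-1}|\sum_xe_k(x)h_x(t)|^2$. The variance in a window, averaged over the window position, is

$$
w^2(l,t)=\frac1L\sum_{k\neq0}\chi_l(k)S(k,t),\qquad
\chi_l(k)=1-\frac{\sin^2(kl/2)}{l^2\sin^2(k/2)}\asymp\min(1,k^2l^2), \tag{4}
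$$

for $2\le l\le L$.

An experiment measures one sample, and disorder averages can be misleading for broad distributions [11]. We therefore write $X\approx Y$ for the following statement. For each $\epsilon>0$ there are constants $C_\epsilon$ and $\xi_0$ such that, for every admissible choice of the variables with $\xi\geq\xi_0$, we have $Y/C_\epsilon\le X\le C_\epsilon Y$ with probability at least $1-\epsilon$.

**Theorem 1.** *Set*

$$
\zeta_{loc}=a-\frac12,\qquad \zeta=\frac12\Big(a-1+\frac1\mu\Big),\qquad z=2\zeta,\qquad \xi=\min(t^{1/z},L). \tag{5}
$$

*If $\mu<1/a$, then $\zeta>\zeta_{loc}$ and*

$$
w(l,t)\approx\min(l,\xi)^{\zeta_{loc}}\,\xi^{\zeta-\zeta_{loc}}\qquad(2\le l\le L), \tag{6}
$$

$$
S(k,t)\approx|k|^{-(2\zeta_{loc}+1)}\,\xi^{2(\zeta-\zeta_{loc})}\qquad(\xi_0/\xi\le|k|\le\pi). \tag{7}
$$

*If $1/a<\mu<1$, the scaling is of the ordinary Family–Vicsek type: $w(l,t)\approx\min(l,\xi)^\zeta$.*

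The mechanism is simple. The strongest of $\xi$ rows has $m\sim\xi^{1/\mu}$, and the stiffness of the front on that scale is $\xi^{1-a}$. This row holds the front over a distance $t\sim\xi^{a-1+1/\mu}$, during which its fibers wander by $t^{1/2}$. Around it the front forms a cusp $|x|^{a-1}$, whose shape does not depend on $\mu$.

The proof starts from an exact formula. Let $M=\mathrm{diag}(m_x)$, $A=M^{-1}\Lambda$ and $P_s=e^{-sA}$. The matrix $P_s$ is stochastic, and $h(t)=\int_0^tP_{t-s}\,dB(s)$. It is the transition matrix of a long-range Bouchaud trap model, for which the space-time exponent $z$ is known [17,18]. We need estimates of its spatial increments, which we derive below.

Write $\|f\|^2=\sum_x|f_x|^2$ and $\|f\|_m^2=\sum_xm_x|f_x|^2$. The operator $A$ is self-adjoint and nonnegative for the second norm. The elastic energy is
$$
\mathcal E(f)=\|A^{1/2}f\|_m^2=\tfrac12\sum_{x,r}J(r)|f_x-f_{x+r}|^2 .
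$$
The power series of $\Lambda P_s$ shows that this matrix is symmetric. Hence $\lambda(k)\sum_xe_k(x)P_s(x,y)=(\Lambda P_se_k)(y)$, and

$$
\langle S(k,t)\rangle=\frac1{L\lambda(k)^2}\int_0^t\|\Lambda P_se_k\|^2\,ds . \tag{8}
$$

We also use three standard facts.

(a) Equation (3) gives $\overline{\min(m,\sigma)}\le C\sigma^{1-\mu}$. Markov's inequality and independence then yield, for $n$ rows and any $\sigma>0$,

$$
\Pr\Big(\sum m_x>\sigma\Big)\le Cn\sigma^{-\mu},\qquad \Pr(\max m_x\le\sigma)\le e^{-cn\sigma^{-\mu}} . \tag{9}
$$

(b) Let $I$ be an interval of $n\le L$ sites, and let $\mathcal E_I$ be the part of $\mathcal E$ carried by pairs inside $I$. Then

$$
|f_y-f_{y'}|^2\le Cn^{a-1}\mathcal E_I(f)\qquad(y,y'\in I). \tag{10}
$$

Indeed, take nested intervals $I_j$ shrinking from $I$ to $\{y\}$, with $|I_{j+1}|=\lceil|I_j|/2\rceil$. The squared difference between the means of $f$ on $I_j$ and $I_{j+1}$ is at most $C|I_j|^{-2}\sum_{x,x'\in I_j}|f_x-f_{x'}|^2\le C|I_j|^{a-1}\mathcal E_I(f)$. The square roots sum geometrically because $a>1$. The same argument applies to $y'$.

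(c) For fixed $m$, each of our observables is a nonnegative quadratic form $Q$ in centered Gaussian variables. Markov's inequality gives $\Pr(Q>\langle Q\rangle/\eta)\le\eta$. Diagonalizing $Q$ gives
$$
\Pr(Q<\eta\langle Q\rangle)\le e\,\langle e^{-Q/(\eta\langle Q\rangle)}\rangle\le e\,(1+2/\eta)^{-1/2}.
$$
It therefore suffices to estimate $\langle Q\rangle$ with high probability in $m$.

### A. Local roughness exponent

The main step is a bound on the force $\Lambda P_se_k$ that is uniform in $k$.

**Lemma.** *Let $1\le\xi\le L$ be arbitrary, and let $T=\xi^z$. There are random variables $U$ and $Y$, depending only on $m$, with $\overline U\le CL\xi^{-a}$ and $\overline Y\le CL\xi^{1-2a}$, such that every $f$ with $|f_x|\le1$ satisfies*

$$
\|A^{(j+1)/2}P_sf\|_m^2\le U/s^j\qquad(s\geq T,\ j=0,1,2), \tag{11}
$$

$$
\|\Lambda P_Tf\|^2\le Y. \tag{12}
$$

*Proof.* Put $\sigma=\xi^{1/\mu}$, so that $T=\sigma\xi^{a-1}$. Call a row *strong* if $m_y>\sigma$, and *weak* otherwise. Let $d_y$ be the largest integer $d\le\max(1,\xi/4)$ such that
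$$
\sum_{0<|x-y|\le2d-2}m_x\le\sigma .
$$
The value $d=1$ always qualifies, and $d_y$ is independent of $m_y$. By Eq. (9), $\Pr(d_y<r)\le Cr/\xi$ for integers $2\le r\le\xi/4$. Summation by parts gives $\overline{d_y^{-q}}\le C\xi^{-q}$ for fixed $0<q<1$. Thus

$$
\overline{\sum_{y\ \rm strong}d_y^{-q}}\le CL\,\xi^{-1-q}. \tag{13}
$$

We shall use $q=a-1$ and $q=2a-2$.

Fix a smooth function $0\le\phi\le1$, supported in $(-1,1)$, with $\phi(0)=1$. For each strong $y$ set $b_y(x)=\phi((x-y)/d_y)$. Two strong rows are more than $d_y+d_{y'}-2$ apart, so these bumps have disjoint supports. Taylor's formula gives
$$
\sum_x|2b_y(x)-b_y(x+r)-b_y(x-r)|\le Cd_y\min(1,r^2/d_y^2).
$$
Summing against $J(r)$, we obtain

$$
\mathcal E(b_y)\le\sum_x|\Lambda b_y(x)|\le Cd_y^{1-a}. \tag{14}
$$

Now let $g=\sum_{y\ \rm strong}f_yb_y$. It equals $f$ on the strong rows, and $|g|\le1$. At most two bumps are nonzero on any pair of sites, so
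$$
\mathcal E(g)\le C\sum_{\rm strong}d_y^{1-a},\qquad \|f-g\|_m^2\le4\sum_{\rm weak}m_x .
$$
Write $f=g+(f-g)$ and use the spectral theorem, with $\sup_{u\geq0}u^je^{-2su}\le Cs^{-j}$. The left side of Eq. (11) is then at most $Cs^{-j}[\mathcal E(g)+\|f-g\|_m^2/s]$. This proves Eq. (11) with
$$
U=C\Big(\sum_{\rm strong}d_y^{1-a}+\frac1T\sum_{\rm weak}m_x\Big).
$$
Equation (13) and the identity $\sigma^{1-\mu}/T=\xi^{-a}$ give the bound on $\overline U$.

Next let $F=\Lambda P_Tf$. For $j=1$, Eq. (11) reads $\sum_x|F_x|^2/m_x\le U/T$. The weak rows therefore contribute at most $\sigma U/T=\xi^{1-a}U$ to $\|F\|^2$. On a strong row,
$$
F_y=\sum_x(\Lambda b_y)(x)\,(P_Tf)(x)-\sum_{x\neq y}b_y(x)F_x .
$$
The first term is at most $Cd_y^{1-a}$ in modulus, by Eq. (14) and $|P_Tf|\le1$. By the Cauchy–Schwarz inequality and the definition of $d_y$, the squared modulus of the second is at most $\sigma\sum_{x\in{\rm supp}\,b_y}|F_x|^2/m_x$. The supports are disjoint, so Eq. (12) holds with
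$$
Y=C\Big(\xi^{1-a}U+\sum_{\rm strong}d_y^{2-2a}\Big).
$$
Equation (13) gives the bound on $\overline Y$. ∎

Applying the Lemma with $T=s$, we find

$$
\overline{\|\Lambda P_se_k\|^2}\le CL\,s^{-(2a-1)/z}\qquad(0<s\le L^z). \tag{15}
$$

For $s<1$ this holds simply because $\Lambda$ is bounded. Since $1<a<3/2$, we also have

$$
\frac1L\sum_{k\neq0}\min(1,k^2l^2)\,|k|^{-2a}\le Cl^{2a-1}\qquad(1\le l\le L). \tag{16}
$$

Suppose that $t\le L^z$ and $\mu<1/a$. The latter condition is equivalent to $z>2a-1$. Integrating Eq. (15) in Eq. (8), and using Eqs. (4) and (16), gives

$$
\overline{\langle S\rangle}\le C|k|^{-2a}\xi^{z+1-2a},\qquad
\overline{\langle w^2\rangle}\le Cl^{2a-1}\xi^{z+1-2a}. \tag{17}
$$

For $l>\xi$ we use instead $\langle w^2\rangle\le\max_x\langle h_x^2\rangle\le t$, which follows from $\sum_yP_s(x,y)^2\le1$. As $z+1-2a=2(\zeta-\zeta_{loc})$, Markov's inequality gives the upper bounds in Eqs. (6) and (7) for $t\le L^z$.

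If $\mu>1/a$, the integral of Eq. (15) converges at large $s$. The range $s\le l^z$ contributes at most $l^z$ to $\langle w^2\rangle$, again because $P_s$ is stochastic. The range $s>l^z$ contributes at most $Cl^z$ on average, by Eqs. (15) and (16). Hence $\overline{\langle w^2\rangle}\le C\min(l,\xi)^z$. Times $t>L^z$ are treated in Sec. IV.

### B. Global roughness and dynamical exponents

We now prove the lower bounds, for every $\mu<1$ and at all times. In this subsection $\xi$ may be any number with $\xi_0\le\xi\le\min(t^{1/z},L)$. Set $T=\xi^z$ and $v=P_Te_k$. Since $\Lambda P_se_k=-M\partial_sP_se_k$, Eq. (8) and the Cauchy–Schwarz inequality in $s$ give

$$
\langle S(k,t)\rangle\geq\frac1{L\lambda(k)^2T}\sum_ym_y^2\,|e_k(y)-v_y|^2 . \tag{18}
$$

The idea is that $v$ has too little energy to follow $e_k$ on two nearby rows of large strength.

Let $\kappa$ and $\delta\le1/2$ be small constants, to be chosen below. Put $n=\lfloor\delta\xi\rfloor$ and $\xi_0=8\pi/\delta$. The condition $|k|\geq\xi_0/\xi$ then implies $|k|\geq4\pi/n$. Choose $N=\lfloor L/2n\rfloor\geq L/4n$ disjoint intervals of $2n$ sites. Call an interval *good* if it contains rows $y,y'$ with
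$$
m_y,\,m_{y'}>\kappa n^{1/\mu},\qquad |e_k(y)-e_k(y')|^2\geq1/2 .
$$

To estimate the probability of this event, let $y$ be a strongest row in the first half of the interval, and let $r=\lceil\pi/(2|k|)\rceil$. Then $r\le n/2$ and $\pi/2\le|k|r\le\pi$, so $|e_k(x)-e_k(x+r)|\geq\sqrt2$. The second half contains at least $n/2$ pairs $(x,x+r)$. In each pair, at least one site satisfies the phase condition with $y$.

At least $n/4$ sites of the second half therefore satisfy that condition, and their strengths are independent of the first half. By Eq. (9), the interval fails to be good with probability at most $2e^{-c\kappa^{-\mu}}$. Choose $\kappa$ so that this is below $\epsilon/2$. By Markov's inequality, at least $N/2$ intervals are good, except with probability $\epsilon$.

In a good interval $I$, the triangle inequality and Eq. (10) give
$$
\tfrac12\le3|e_k(y)-v_y|^2+3|e_k(y')-v_{y'}|^2+Cn^{a-1}\mathcal E_I(v).
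$$
Summing over the good intervals,
$$
\frac N4\le3\sum_{m_y>\kappa n^{1/\mu}}|e_k(y)-v_y|^2+Cn^{a-1}\mathcal E(v).
$$
By Eq. (11) with $j=0$, we have $\mathcal E(v)\le CL\xi^{-a}/\epsilon$, except with probability $\epsilon$. The last term is then at most $CN\delta^a/\epsilon$. Choose $\delta$ so that it is below $N/8$. The remaining sum is at least $N/24$, and Eq. (18) yields, with probability at least $1-2\epsilon$,

$$
\langle S(k,t)\rangle\geq c_\epsilon|k|^{-2a}\xi^{2/\mu-1-z}=c_\epsilon|k|^{-2a}\xi^{z+1-2a}. \tag{19}
$$

This is the lower bound in Eq. (7).

For the width, put $k_0=\max(1/l,\xi_0/\xi)\le1$. The band $k_0\le|k|\le2k_0$ contains at least $k_0L/2\pi$ modes, and $\chi_l\geq c$ on it. By Markov's inequality, Eq. (19) holds for at least half of these modes, except with probability $4\epsilon$. Equation (4) then gives

$$
\langle w^2(l,t)\rangle\geq c_\epsilon\min(l,\xi)^{2a-1}\xi^{z+1-2a}. \tag{20}
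$$

Taking $\xi=\min(t^{1/z},L)$ proves the lower bound in Eq. (6). When $\mu>1/a$, taking $\xi=\max[\xi_0,\min(l,t^{1/z})]$ proves the Family–Vicsek lower bound.

## IV. Implications of anomalous scaling

### A. Size effect

It remains to control the times beyond $T=L^z$. Let $v_s=P_se_k$. Since $\partial_s\mathcal E(v_s)=-2\|\partial_sv_s\|_m^2$, we have
$$
\int_T^\infty\|\Lambda v_s\|^2ds\le(\max_xm_x)\int_T^\infty\|\partial_sv_s\|_m^2\,ds\le\tfrac12(\max_xm_x)\,U,
$$
where $U$ comes from the Lemma with $\xi=L$. With probability at least $1-\epsilon$, both $\max_xm_x\le C_\epsilon L^{1/\mu}$ and $U\le C_\epsilon L^{1-a}$.

On this event, all later times together add at most $C_\epsilon|k|^{-2a}L^{z+1-2a}$ to $\langle S\rangle$, for every $k\neq0$. By Eq. (16) they add at most $C_\epsilon l^{2a-1}L^{z+1-2a}$ to $\langle w^2\rangle$. This is of the required order for $\mu<1/a$, and is at most $C_\epsilon l^z$ for $\mu>1/a$. Theorem 1 is proved. ∎

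In particular, the size effect reported in Ref. [4] holds in the anomalous phase:

$$
w(l,t\geq L^z)\approx l^{\zeta_{loc}}L^{\zeta-\zeta_{loc}},\qquad \zeta-\zeta_{loc}=\tfrac12(1/\mu-a). \tag{21}
$$

### B. Steady-state exponents

Ponson *et al.* [6] measured the two-dimensional correlation function far from the notch. Its analogue here is
$$
\Delta h^2(r,\tau)=\frac1L\sum_x[h_{x+r}(t+\tau)-h_x(t)]^2 .
$$

**Theorem 2.** *Let $\mu<1/a$, with $\xi$ as in Eq. (5). For $0\le r\le\xi/\xi_0$ and $\xi_0^z\le\tau\le L^z$,*

$$
\Delta h^2(r,\tau)\approx\tau+\xi^{2(\zeta-\zeta_{loc})}\,r^{2\zeta_{loc}} . \tag{22}
$$

*Proof.* For $\tau=0$ and $r\geq1$, replace $\chi_l(k)$ by $2(1-\cos kr)$ in the proof of Theorem 1, and use the band $1/r\le|k|\le2/r$. This gives $\Delta h^2(r,0)\approx\xi^{2(\zeta-\zeta_{loc})}r^{2\zeta_{loc}}$.

Next write $h(t+\tau)=P_\tau h(t)+h'$. Given $m$, the profile $h'$ is independent of $h(t)$ and has the law of $h(\tau)$. Hence $\langle\Delta h^2(r,\tau)\rangle\geq\langle w^2(L,\tau)\rangle\geq c_\epsilon\tau$ with high probability, by Eq. (20). The triangle inequality gives
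$$
|\Delta h(r,\tau)-\Delta h(r,0)|\le\Delta h(0,\tau).
$$
Both bounds in Eq. (22) therefore follow once we show that $\overline{\langle\Delta h^2(0,\tau)\rangle}\le C\tau$.

Put $u=(P_{s+\tau}-P_s)e_k$, so that $|u|\le2$. Parseval's identity gives

$$
\langle\Delta h^2(0,\tau)\rangle\le\tau+\frac1{L^2}\sum_k\int_0^\infty\|u\|^2ds . \tag{23}
$$

The range $s\le\tau$ contributes at most $4\tau$. For $s>\tau$, apply the Lemma at the scale $\xi_s=\min(s^{1/z},L)$. Since $0\le1-e^{-\tau A}\le\tau A$, Eq. (11) gives
$$
\|u\|_m^2\le\tau^2U/s,\qquad\mathcal E(u)\le\tau^2U/s^2 .
$$
Set $R=(s/\tau)^{1/2}$ and $n=\lceil R\xi_s\rceil$.

If $n\geq L$, we use $\sum_xm_xu_x=0$ and Eq. (10) on the whole front. They give $\|u\|^2\le CL^a\mathcal E(u)\le Cn^a\tau^2U/s^2$.

If $n<L$, cut the front into intervals of between $n$ and $2n$ sites. Here $s=\sigma\xi_s^{a-1}$, with $\sigma=\xi_s^{1/\mu}$. An interval $I$ has no strong row with probability at most $e^{-cR}$, and it then contributes at most $4|I|$ to $\|u\|^2$. If it has a strong row $y$, Eq. (10) bounds its contribution by
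$$
C(n/\sigma)\,m_y|u_y|^2+Cn^a\mathcal E_I(u).
$$
Because $n/\sigma\le n^a/s$, these contributions sum to at most $Cn^a\tau^2U/s^2$.

In both cases $\overline{\|u\|^2}\le CL(e^{-cR}+R^{a-4})$. With $ds=2\tau R\,dR$, its integral over $s>\tau$ is at most $CL\tau$. Equation (23) completes the proof. ∎

At fixed $L$ and $t\geq L^z$, Eq. (22) has the form found in Ref. [6], namely $\Delta h\sim\tau^{\beta}\Psi(r/\tau^{1/z_{st}})$, with

$$
\beta=\tfrac12,\qquad z_{st}=2\zeta_{loc}. \tag{24}
$$

Neither exponent depends on $\mu$, whereas the transient exponent $z=2\zeta$ does. The two regimes can thus have different dynamical exponents without any change of mechanism.

### C. Comparison with published measurements

For $\omega=1/4$ the model gives $\zeta_{loc}=3/4$. This agrees with $0.79\pm0.05$ for spruce and with the common value $0.75$ of Ref. [6]. It lies below the corrected value $0.87\pm0.07$ of Ref. [4], which would require $\omega\simeq0.13$.

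The relation $z=2\zeta$ contains no adjustable parameter and holds for every $\omega$. The table compares it with the means and standard errors of the values of $z$ listed in Table I of Ref. [4].

| Species | Measured $\zeta$ | Mean measured $z$ | $2\zeta$ (this work) | $2\zeta+1$ (random springs [10,11]) | $\mu$ for $\omega=1/4$ |
|---|---|---|---|---|---|
| Spruce (8 maps) | $1.60\pm0.10$ | $3.4\pm0.5$ | $3.2\pm0.2$ | $4.2\pm0.2$ | 0.34 |
| Pine (9 maps) | $1.35\pm0.10$ | $2.7\pm0.3$ | $2.7\pm0.2$ | $3.7\pm0.2$ | 0.41 |

The means agree with $z=2\zeta$. Individual values of $z$ range from 1.8 to 5.9, so this is only a coarse test. Both inferred values of $\mu$ lie well below the threshold $1/a=4/5$.

In the steady state the agreement is only qualitative. Equation (24) gives $\beta=1/2$ and $z_{st}=3/2$, against the measured $0.58\pm0.05$ and $1.25\pm0.15$ for wood [6].

## V. Conclusions

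We have proved that a crack front steered by fibers of broadly distributed strength obeys the anomalous scaling law of Ref. [4], from the growth regime to saturation. Within this model, both conjectures of that work hold. The local exponent is fixed by the crack tip singularity and the bridging law, while the global exponent measures the tail of the strength distribution. The model adds a threshold $\mu=1/a$ for anomalous roughening and the relation $z=2\zeta$. It also accounts for the coexistence of material-dependent transient exponents with universal steady-state ones.

These results have limits. The shear profile of the ligaments and the tail in Eq. (3) are assumptions, and Eq. (2) presupposes small slopes. Our bounds determine the exponents but not the scaling functions. They concern second moments, which we expect to be dominated by the cusps at strong rows, as they are by jumps in Ref. [11]. Estimators based on first moments may then give larger local exponents. A measurement of the distribution of bridging strengths would test the model directly, since Eq. (5) would then predict $\zeta$ and $z$.
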